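# GAUSSIAN AND STABLE RANDOM WALKS, WANDERING SETS AND THE BOUNDARY BETWEEN COBOUNDARIES AND ERGODIC COCYCLES

Claude

*Autonomous unpublished manuscript*

We consider the skew product defined by the partial sums of an ergodic stationary Gaussian process. We prove that it is ergodic unless the sums form a coboundary, which answers a question of Lemańczyk, Lesigne and Skrenty. The same alternative holds for symmetric $\alpha$-stable processes with $\alpha\ge1$, and can fail for every $\alpha<1$. For $1<\alpha\le2$ it holds over every finitely generated group.

**1. Introduction.** Let $X_n=X_0\circ T^n$, $n\in\mathbb Z$, be a centered Gaussian process over an ergodic Gaussian automorphism $T$ of a probability space $(\Omega,\mu)$. Does the walk $S_n=X_0+\dots+X_{n-1}$ spread evenly over the line? More precisely, is the map

$$\phi(\omega,s)=(T\omega,\;s+X_0(\omega)),\qquad \omega\in\Omega,\ s\in\mathbb R,\tag{1.1}$$

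ergodic with respect to $\mu\times\mathrm{Leb}$?

One obstruction is evident. If $X_0=Y\circ T-Y$ is a coboundary, then $s-Y(\omega)$ is invariant. This happens exactly when the variances of the $S_n$ are bounded. Lemańczyk, Lesigne and Skrenty (2001), who studied the circle-valued cocycles $e^{iS_n}$, asked whether it is the only obstruction.

Danilenko and Lemańczyk (2022) showed that it is when $T$ is mildly mixing, and in that case obtained a stronger property, called sharp weak mixing. Marrakchi and Vaes (2022) studied such skew products over general groups and proved ergodicity under various further assumptions. The related nonsingular Gaussian actions were developed by Arano, Isono and Marrakchi (2021). To our knowledge the question has remained open for a general ergodic Gaussian automorphism. We answer it affirmatively.

Recurrence of the walk is automatic, by Atkinson (1976), but it is not enough. An ergodic Gaussian process can nearly repeat itself at a sparse sequence of times, and the variance of $S_n$ at those times can tend to zero. The walk then returns to the origin for a trivial reason. Such returns give no information about other levels.

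We get around this with an idea from extreme value theory. Samorodnitsky (2004) showed that the maxima of a stationary stable process are governed by the measure of a union of $n$ translates of a single set, in a measure-preserving extension of the underlying flow by a half-line. This measure is of order $n$ if the flow has a dissipative part, and is $o(n)$ otherwise. Its growth is therefore a test for wandering sets.

We apply the same test in the extension (1.1), with one change. We regard two times $j$ and $k$ as different only when $S_j-S_k$ has a large variance. A set that wanders in this coarser sense forces the union of its translates to be large. The room available for that union is limited, and we show that the two constraints are incompatible with ergodicity of $T$. So the walk must also return at times of large variance. At such a time, a tiny perturbation of $\omega$ moves the walk to any prescribed level, and this gives ergodicity. The argument uses no spectral theory, so it also applies to stable processes and to noncommutative groups.

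Section 2 sets up the framework. Section 3 treats the union of translates and its geometric consequences. The main result, Theorem 4.1, is proved in Section 4. Section 5 contains examples, including two that show the need for the hypotheses, and Section 6 lists what remains open.

**2. Stable actions and their cocycles.** Fix $0<\alpha\le2$, and let $\zeta$ have characteristic function $e^{-|\theta|^\alpha}$. Its density is bounded, continuous and positive. A random variable $Y$ is symmetric $\alpha$-stable (S$\alpha$S) with scale $\|Y\|\ge0$ if it has the law of $\|Y\|\zeta$. The case $\alpha=2$ is that of centered Gaussian variables.

Let a countable group $G$ act on a standard probability space $(\Omega,\mu)$, preserving $\mu$. We call this a *stable action* if we are given a real linear space $\mathcal H$ of S$\alpha$S random variables that is invariant under the maps $Y\mapsto Y\circ g$ and generates the $\sigma$-field. For $\alpha\ge1$ the scale is a norm on $\mathcal H$; see Samorodnitsky and Taqqu (1994). For $\alpha>1$ we have $\mathbb E|Y|=\kappa\|Y\|$, where $\kappa=\mathbb E|\zeta|$.

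A *stable cocycle* is a family $(S_g)_{g\in G}$ in $\mathcal H$ with

$$S_{gh}=S_g\circ h+S_h,\qquad g,h\in G.\tag{2.1}$$

For $G=\mathbb Z$ these are the partial sums of a stationary S$\alpha$S process. The space $\mathcal H$ may be larger than the span of that process. Put

$$\sigma(g)=\|S_g\|,\qquad d(g,h)=\|S_g-S_h\|=\sigma(gh^{-1}),\qquad B_R=\{g:\sigma(g)\le R\}.$$

Then $\sigma(g^{-1})=\sigma(g)$, and $d$ is right invariant. For $\alpha\ge1$, $\sigma$ is subadditive and $d$ is a pseudometric. The balls $B_R$ may be infinite. A subset of $G$ is *$C$-separated* if $d(g,h)>C$ for all its distinct elements $g,h$. We write $N_C(R)$ for the supremum of the cardinalities of the $C$-separated subsets of $B_R$.

We work in a linear model of the action. Choose a countable $G$-invariant $\mathbb Q$-linear subspace $V\subset\mathcal H$ that contains every $S_g$ and generates the $\sigma$-field modulo null sets. The map $\omega\mapsto(Y(\omega))_{Y\in V}$ identifies $\Omega$ with the space of $\mathbb Q$-linear maps $V\to\mathbb R$, a closed linear subspace of $\mathbb R^V$. In this model $G$ acts linearly, each $S_g$ is a linear function, and (2.1) holds everywhere. Comparing characteristic functions shows that, for independent $\omega,\omega'$ with law $\mu$,

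$$a\omega+b\omega'\ \text{ has law }\mu\quad\text{whenever } a,b\ge0,\ a^\alpha+b^\alpha=1.\tag{2.2}$$

An action is *weakly mixing* if no nonconstant function in $L^2$ has a totally bounded orbit. Its product with any ergodic probability-preserving action is then ergodic; see Chapter 2 of Kerr and Li (2016).

*An ergodic stable action is weakly mixing.* This is classical for $\alpha=2$. For stable processes see Podgórski (1992) and, over general groups, Avraham-Re'em and Roy (2026). We recall the reason. For $Y\in\mathcal H$ let $v=e^{iY}$ and

$$\psi(g)=\langle v\circ g,v\rangle=\exp\{-\|Y\circ g-Y\|^\alpha\}.$$

Let $\mathfrak m$ be the invariant mean on weakly almost periodic functions. Ergodicity gives $\mathfrak m(\psi)=|\mathbb Ev|^2=e^{-2\|Y\|^\alpha}$. Applying this to $2^{1/\alpha}Y$ gives $\mathfrak m(\psi^2)=\mathfrak m(\psi)^2$. So the matrix coefficient $\psi-|\mathbb Ev|^2$ of $v-\mathbb Ev$ has mean square zero. Hence $v-\mathbb Ev$ is orthogonal to every function with a totally bounded orbit. The functions $v$ span a dense subspace of $L^2$, and the claim follows.

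It costs nothing to carry along a second measure-preserving action of $G$, on a standard probability space $(Z,\nu)$, which may be a single point. Let $E=\Omega\times Z$ and $\lambda=\mu\times\nu$, with the diagonal action, and regard $S_g$ as a function on $E$. The *skew product over $E$* is the action

$$\phi_g(x,s)=(gx,\;s+S_g(x)),\qquad x\in E,\ s\in\mathbb R.\tag{2.3}$$

It preserves $m=\lambda\times\mathrm{Leb}$.

We call the cocycle *$\sigma$-conservative over $E$* if, for every $A\subset E$ with $\lambda(A)>0$ and all $\epsilon,C>0$, there is $g\in G$ such that

$$\sigma(g)>C\quad\text{and}\quad\lambda\big(A\cap g^{-1}A\cap\{|S_g|<\epsilon\}\big)>0.\tag{2.4}$$

If all balls are finite, this follows from ordinary conservativity of (2.3). In general it asks for more.

**3. The numbers $b_R$.** Suppose that (2.4) fails for some $A$, $\epsilon$ and $C$, and put $W=A\times[0,\epsilon)$. Since $S_g-S_h=S_{gh^{-1}}\circ h$,

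$$m\big(\phi_g^{-1}W\cap\phi_h^{-1}W\big)=0\qquad\text{whenever } d(g,h)>C.\tag{3.1}$$

So $W$ wanders along every $C$-separated set. Choose $K_0$ with $\mathbb P(|\zeta|>K_0)\le\lambda(A)/2$, and define

$$b_R=m\Big(\{|s|\le K_0R+\epsilon\}\cap\bigcup_{g\in B_R}\phi_g^{-1}W\Big),\qquad R\ge1.\tag{3.2}$$

This is our counterpart of the union in (3.8) of Samorodnitsky (2004). Its growth puts a severe restriction on the geometry of $(G,d)$.

THEOREM 3.1. *Suppose that the cocycle is not $\sigma$-conservative over $E$.*

(i) *There are constants $C,K\ge1$ such that*

$$N_C(R)\le KR\qquad\text{for all }R\ge1.\tag{3.3}$$

(ii) *Assume in addition that $\alpha\ge1$, that $\sigma$ is unbounded and that some ball $B_\rho$ generates $G$. Then there is a finite set $F\subset G$ such that, for every large $R$, some product $h$ of at most $2KR$ elements of $F$ satisfies $\sigma(h)\ge R/2$.*

(iii) *If the assumptions of* (ii) *hold and $\alpha>1$, then the action on $\Omega$ is not weakly mixing.*

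PROOF. (i) Let $g\in B_R$. The set of $x$ with $gx\in A$ and $|S_g(x)|\le K_0R$ has measure at least $\lambda(A)/2$. Over each such $x$, the fiber of $\phi_g^{-1}W$ is an interval of length $\epsilon$ contained in $\{|s|\le K_0R+\epsilon\}$. By (3.1), the contributions of the elements of a $C$-separated set to (3.2) are disjoint up to null sets. Therefore

$$\tfrac12\,\epsilon\,\lambda(A)\,N_C(R)\le b_R\le2(K_0R+\epsilon).$$

This proves (3.3), which remains true when $C$ is increased.

(ii) Take $C\ge\max(1,\rho)$. For $R\ge1$, consider chains $e=g_0,g_1,\dots,g_n$ with $d(g_i,g_{i-1})\le C$ for all $i$ and $\sigma(g_n)>R$. Such chains exist, because $B_\rho$ generates $G$ and $\sigma$ is unbounded. Choose a shortest one.

By minimality, $\sigma(g_i)\le R$ for $i<n$, and $d(g_i,g_j)>C$ for $j\ge i+2$. So the elements $g_i$ with even $i<n$ form a $C$-separated set $\Gamma_R\subset B_R$ of cardinality at least $n/2$. Also $R<\sigma(g_n)\le nC$. Together with (3.3), this gives

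$$|\Gamma_R|\ge\frac R{2C},\qquad n\le2KR.\tag{3.4}$$

Let $F$ be a maximal $C$-separated subset of $B_{2C}$. It is finite by (3.3), and $B_{2C}\subset B_CF$ by maximality. Since $B_CB_C\subset B_{2C}$, induction gives $B_C^{\,n}\subset B_CF^n$, as in the usual covering argument for approximate groups. Now $g_n\in B_C^{\,n}$, so $g_n$ is within distance $C$ of some $h\in F^n$. For $R\ge2C$ we get $\sigma(h)\ge R-C\ge R/2$.

(iii) We first bound the number of large balls needed to cover a ball. Put $L=4CK+1$. Let $0<\eta<1$ and $R\ge3C/\eta$, and put $r=\eta R/3$.

Let $D\subset B_{LR}$ be $\eta R$-separated. Each of the sets $\Gamma_rg$, $g\in D$, is $C$-separated and lies in $B_{(L+1)R}$. Points belonging to two different sets are at distance more than $\eta R-2r\ge C$. So (3.3) and (3.4) give

$$|D|\,\frac{\eta R}{6C}\le K(L+1)R.$$

Taking $D$ maximal, we conclude that

$$B_{LR}\text{ is covered by at most }M(\eta)\text{ balls of radius }\eta R,\tag{3.5}$$

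where $M(\eta)=\lfloor6CK(L+1)/\eta\rfloor$ does not depend on $R$.

Next let $h=f_n\cdots f_1$ be the product found in (ii), and write $h_i=f_i\cdots f_1$ and $h_0=e$. By (2.1), $S_h=\sum_{i=1}^nS_{f_i}\circ h_{i-1}$. Hence

$$\frac{\kappa R}2\le\mathbb E|S_h|=\sum_{i=1}^n\mathbb E\big[S_{f_i}\operatorname{sgn}(S_h\circ h_{i-1}^{-1})\big].$$

There are at most $2KR$ terms. Choose $i$ for which the term is largest, and put $Y_R=S_h\circ h_{i-1}^{-1}$ and $u_R=\operatorname{sgn}Y_R$. Then

$$\|Y_R\|\ge R/2,\qquad\mathbb E[S_{f_i}u_R]\ge\frac\kappa{4K}.\tag{3.6}$$

Pass to a sequence $R\to\infty$ along which $f_i$ is a fixed element $f\in F$ and $u_R$ converges weak-$*$ in $L^\infty(\mu)$ to some $u$. Since $S_f$ is integrable, $\mathbb E[S_fu]>0$. Since $\mathbb ES_f=0$, the function $u$ is not constant. We show that its orbit is totally bounded in $L^2(\mu)$.

For $k\in G$, (2.1) gives

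$$Y_R\circ k=S_{hh_{i-1}^{-1}k}-S_{h_{i-1}^{-1}k}.\tag{3.7}$$

Both $hh_{i-1}^{-1}$ and $h_{i-1}$ are products of at most $2KR$ elements of $B_{2C}$. So both indices in (3.7) lie in $B_{LR}$ once $R\ge\sigma(k)$.

Fix $\eta$ and a list of $M(\eta)^2+1$ elements of $G$. For large $R$, (3.5) and (3.7) show that two of them, say $k$ and $k'$, satisfy

$$\|Y_R\circ k-Y_R\circ k'\|\le4\eta R.$$

If $Y_R\circ k$ and $Y_R\circ k'$ have different signs, then either $|Y_R\circ k|\le\sqrt\eta R$ or $|Y_R\circ k-Y_R\circ k'|>\sqrt\eta R$. By (3.6), this has probability at most

$$\delta(\eta)=\mathbb P\big(|\zeta|\le2\sqrt\eta\big)+\mathbb P\big(|\zeta|>1/(4\sqrt\eta)\big).$$

Thus $\|u_R\circ k-u_R\circ k'\|_{L^2}\le2\sqrt{\delta(\eta)}$.

The same pair $k,k'$ occurs for infinitely many $R$ in our sequence. The $L^2$ norm is weakly lower semicontinuous, so the last inequality also holds with $u$ in place of $u_R$. Among any $M(\eta)^2+1$ points of the orbit of $u$, two are therefore within distance $2\sqrt{\delta(\eta)}$. Since $\delta(\eta)\to0$ as $\eta\to0$, the orbit is totally bounded. $\square$

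Part (iii) is in the spirit of the proofs of Gromov's theorem by Kleiner (2010) and Ozawa (2018), which also derive finite dimensionality from slow growth. The treatment of case (c) below adapts the recurrence argument of Schmidt (1998).

COROLLARY 3.2. *Let $\sigma$ be unbounded. The cocycle is $\sigma$-conservative over $E$ in each of the following cases:*

(a) *$1<\alpha\le2$, some ball generates $G$, and the action on $\Omega$ is ergodic;*

(b) *$G=\mathbb Z$, $1\le\alpha\le2$, and $\sigma(n)=o(n)$;*

(c) *$G=\mathbb Z$, $\alpha=1$, and the action on $E$ is ergodic.*

PROOF. Suppose that (2.4) fails for $A$, $\epsilon$ and $C$. In case (a) this contradicts Theorem 3.1(iii), since ergodic stable actions are weakly mixing.

If $G=\mathbb Z$, the integers $h$ in Theorem 3.1(ii) satisfy $|h|=O(R)$ and $\sigma(h)\ge R/2$. By subadditivity,

$$a:=\lim_{n\to\infty}\frac{\sigma(n)}n=\inf_{n\ge1}\frac{\sigma(n)}n>0.$$

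This settles case (b).

In case (c), write $T$ for the generator of the action on $E$. For almost every $x$, if $T^nx\in A$, $T^{n'}x\in A$ and $|S_n(x)-S_{n'}(x)|<\epsilon$, then $|n-n'|\le C/a$. So a half-open interval of length $\epsilon$ contains $S_n(x)$ for at most $C/a+1$ of the times $n$ with $T^nx\in A$. Consequently there is $K_1$ such that

$$\sum_{n\in\mathbb Z}\lambda\big(A\cap T^{-n}A\cap\{|S_n|\le3L\}\big)\le K_1L,\qquad L=1,2,\dots.\tag{3.8}$$

Fix $0<\delta<1$. Let $\ell=\lceil\delta L\rceil$ and

$$U=\frac1\ell\sum_{i=0}^{\ell-1}(\mathbf 1_A\circ T^i)\,\mathbf 1\{|S_i|\le L\}.$$

We have $\sigma(i)\le i\sigma(1)$ and $\mathbb P(|\zeta|>y)\le1/y$. The mean ergodic theorem therefore gives

$$\mathbb E|U-\lambda(A)|\le\sigma(1)\delta+o(1)\qquad\text{as }L\to\infty.$$

If $|S_i|$, $|S_n|$ and $|S_j\circ T^n|$ are all at most $L$, then $|S_{n+j}-S_i|\le3L$. Expanding both factors $U$ and using stationarity and (3.8), we get

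$$\sum_{n\in\mathbb Z}\mathbb E\big[U\,(U\circ T^n)\,\mathbf 1\{|S_n|\le L\}\big]\le K_1L.$$

The $n$th term is at least $\lambda(A)^2\lambda(|S_n|\le L)-2\mathbb E|U-\lambda(A)|$. Moreover $\lambda(|S_n|\le L)\ge c_1L/n$ for $n\ge L$, where $c_1>0$ depends only on $\sigma(1)$. Keep only the terms with $L\le n<JL$, divide by $L$, and let $L\to\infty$. This yields

$$c_1\lambda(A)^2\log J-2J\sigma(1)\delta\le K_1.$$

Letting $\delta\to0$ and then $J\to\infty$ gives a contradiction. $\square$

**4. Ergodicity of the skew product.** We can now state the main result.

THEOREM 4.1. *Let $(S_g)$ be a stable cocycle over an ergodic stable action of a countable group $G$. Assume either that $1<\alpha\le2$ and some ball $B_\rho$ generates $G$, or that $\alpha=1$ and $G=\mathbb Z$.*

(i) *If $\sigma$ is bounded, there is a random variable $Y$ such that $S_g=Y\circ g-Y$ for all $g$. The skew product over $\Omega$ is not ergodic.*

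(ii) *If $\sigma$ is unbounded, the skew product over $\Omega$ is ergodic. So is its product with every ergodic probability-preserving action of $G$.*

REMARK 4.2. A finitely generated group is always generated by a ball. Taking $G=\mathbb Z$ and $\alpha=2$, we see that the map (1.1) is ergodic whenever $X_0$ is not a coboundary. This answers the question of Lemańczyk, Lesigne and Skrenty (2001). Part (i) is known in much greater generality, from Moore and Schmidt (1980), and we include its short proof for completeness.

The link with Section 3 is the following proposition. It needs no assumption on $\alpha$, on $G$ or on ergodicity.

PROPOSITION 4.3. *If the cocycle is $\sigma$-conservative over $E$, then every bounded invariant function of the skew product over $E$ agrees almost everywhere with a function of $x$ alone.*

PROOF. We first show that every real number is an essential value in the sense of Schmidt (1977). That is, given $A\subset E$ with $\lambda(A)>0$, $r\in\mathbb R$ and $\epsilon>0$, we find $g$ such that

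$$\lambda\big(A\cap g^{-1}A\cap\{|S_g-r|<\epsilon\}\big)>0.\tag{4.1}$$

For $x=(\omega,z)\in E$, $\omega'\in\Omega$ and $t\ge0$, put

$$x_t(\omega')=\big(e^{-t/\alpha}\omega+(1-e^{-t})^{1/\alpha}\omega',\;z\big),\qquad P_t\Phi(x)=\int_\Omega\Phi(x_t(\omega'))\,\mu(d\omega').$$

For $\alpha=2$ this is the Ornstein–Uhlenbeck semigroup. The underlying rotation of two Gaussian copies is also a basic tool in Arano, Isono and Marrakchi (2021).

By (2.2), $(P_t)$ is a semigroup of Markov operators preserving $\lambda$. Give $Z$ a compatible Polish topology. For bounded continuous $\Phi$ we have $P_t\Phi\to\Phi$ pointwise as $t\to0$, so the semigroup is strongly continuous on $L^1(\lambda)$.

We use the local ergodic theorem of Krengel (1969); see also Chapter 7 of Krengel (1985). It states that, for a strongly continuous semigroup of positive contractions of $L^1$ with $P_0=I$, and for every $\Phi\in L^1$,

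$$\frac1\tau\int_0^\tau P_t\Phi\,dt\to\Phi\qquad\text{almost everywhere as }\tau\downarrow0.\tag{4.2}$$

Let

$$p=\inf\big\{\mathbb P(|v\zeta-r|<\epsilon/2):\ v>0,\ 1/4\le v^\alpha\le1\big\}.$$

Then $p>0$, because $\zeta$ has a positive continuous density. By (4.2), there are $\tau_0\in(0,1]$ and a set $A'\subset A$ of positive measure such that

$$\frac1\tau\int_0^\tau P_t\mathbf 1_{A^c}(x)\,dt\le\frac p8\qquad\text{for all }x\in A'\text{ and }0<\tau\le\tau_0.\tag{4.3}$$

Now apply $\sigma$-conservativity to $A'$. It gives $g$ such that $\tau:=\sigma(g)^{-\alpha}\le\tau_0$ and such that

$$D=A'\cap g^{-1}A'\cap\{|S_g|<\epsilon/2\}$$

has positive measure.

Fix $x\in D$. Choose $t$ uniformly in $[\tau/2,\tau]$ and, independently, $\omega'$ with law $\mu$. Put $x'=x_t(\omega')$. We make three observations.

First, (4.3) gives $\mathbb P(x'\notin A)\le p/4$.

Second, linearity gives $gx'=(gx)_t(g\omega')$. Here $g\omega'$ has law $\mu$ and $gx\in A'$. So (4.3) also gives $\mathbb P(gx'\notin A)\le p/4$.

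Third,

$$S_g(x')=e^{-t/\alpha}S_g(x)+(1-e^{-t})^{1/\alpha}S_g(\omega').$$

The first term is smaller than $\epsilon/2$ in absolute value. Given $t$, the second term has the law of $v\zeta$, where $v^\alpha=(1-e^{-t})/\tau\in[1/4,1]$. Hence $\mathbb P(|S_g(x')-r|<\epsilon)\ge p$.

It follows that $x'$ belongs to the set in (4.1) with probability at least $p/2$, for every $x\in D$. If $x$ is itself chosen with law $\lambda$, then $x'$ has law $\lambda$. So the set in (4.1) has measure at least $p\lambda(D)/2>0$, as required.

The rest is the standard use of essential values. Let $\Phi$ be a bounded invariant function. Let $\Psi$ be its convolution, in the variable $s$, with a smooth compactly supported probability density. Then $\Psi$ is Lipschitz in $s$, with some constant $\Lambda>0$. For almost every $x$,

$$\Psi(gx,s+S_g(x))=\Psi(x,s)\qquad\text{for all }g\text{ and }s.\tag{4.4}$$

Suppose that, for some $s$ and $r$, we have $\Psi(x,s)\ne\Psi(x,s+r)$ on a set of positive measure. Then there are numbers $a\ne a'$ and a set $A$ of positive measure on which

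$$|\Psi(x,s)-a|<\delta,\qquad|\Psi(x,s+r)-a'|<\delta,$$

where $\delta=|a-a'|/4$. Apply (4.1) with $\epsilon=\delta/\Lambda$, and take a point $x$ of the resulting set at which (4.4) holds. Then $|\Psi(x,s)-\Psi(gx,s+r)|<\delta$. Since $x$ and $gx$ both lie in $A$, we get $|a-a'|<3\delta$, which is false.

So $\Psi(x,\cdot)$ is constant for almost every $x$. Letting the density concentrate at zero proves the same for $\Phi$. $\square$

PROOF OF THEOREM 4.1. (i) Take $Z$ to be a point. Let $\chi$ be the indicator of $\Omega\times[0,1]$. Choose $L$ with $\mu(|S_g|\le L)\ge1/2$ for all $g$. Every function $\chi\circ\phi_g$ then has integral at least $1/2$ over $\Omega\times[-L,L+1]$.

Let $\Phi$ be the element of least norm in the closed convex hull of these functions in $L^2(m)$. It is invariant and nonzero. The function $\omega\mapsto\int\Phi(\omega,s)^2\,ds$ is invariant, so it equals a constant $c\in(0,\infty)$. Put

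$$Y(\omega)=\inf\Big\{y:\int_{-\infty}^y\Phi(\omega,s)^2\,ds\ge c/2\Big\}.$$

Invariance of $\Phi$ gives $Y\circ g=Y+S_g$. Thus $s-Y(\omega)$ is a nonconstant invariant function.

(ii) Let the action on $Z$ be ergodic. The action on $\Omega$ is weakly mixing, so the action on $E=\Omega\times Z$ is ergodic. By Corollary 3.2(a) or (c), the cocycle is $\sigma$-conservative over $E$. By Proposition 4.3, a bounded invariant function of the skew product is an invariant function on $E$. It is therefore constant. $\square$

REMARK 4.4. For an arbitrary countable group and any $0<\alpha\le2$, the same proof gives two sufficient conditions for ergodicity of the skew product over an ergodic stable action. One is that $\limsup_{R\to\infty}N_C(R)/R=\infty$ for every $C$. The other is that all balls are finite and the skew product is conservative.

REMARK 4.5. For $1<\alpha\le2$, the dichotomy extends to measurable actions of $\mathbb R^k$ with a cocycle that is continuous in probability. Indeed, $\mathbb Q^k$ is generated by a neighborhood of zero, on which $\sigma$ is bounded. Ergodicity of the base and unboundedness of $\sigma$ pass from $\mathbb R^k$ to this dense subgroup, and Theorem 4.1(ii) applies to it. If $\sigma$ is bounded, the proof of part (i) is unchanged.

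We now return to the opening question in its pathwise form.

THEOREM 4.6. *Let $(X_n)$ be an ergodic stationary S$\alpha$S process, $1\le\alpha\le2$, whose partial sums $S_n$ have unbounded scale. Then, with probability one, for all bounded intervals $I$ and $J$ of positive length,*

$$\lim_{N\to\infty}\frac{\#\{1\le n\le N:S_n\in I\}}{\#\{1\le n\le N:S_n\in J\}}=\frac{|I|}{|J|}.$$

PROOF. By Theorem 4.1 the skew product is ergodic. It is an invertible map of a nonatomic space, so it is also conservative. Hopf's ratio ergodic theorem gives the stated limit for $s+S_n$ in place of $S_n$, for almost every $(\omega,s)$ and all intervals with rational endpoints. For almost every $\omega$, fix one such $s$, and approximate $s+I$ and $s+J$ from inside and outside by rational intervals. $\square$

**5. Examples.** We begin with a Gaussian process of the kind described in the Introduction.

EXAMPLE 5.1. Let $q_j=2^{3^j}$ for $j\ge1$, so that $q_{j+1}=q_j^3$. Let $\varrho_j$ be the law of

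$$\theta=\pm2\pi\Big(\frac1{q_j}+\sum_{i>j}\frac{\varepsilon_i}{q_i}\Big),$$

where the sign and the digits $\varepsilon_i\in\{0,1\}$ are independent and fair. Consider the stationary Gaussian process with spectral measure $\varrho=\sum_jq_j^{-2}\varrho_j$. This measure has no atoms, so the process is ergodic. Its partial sums satisfy

$$\mathbb ES_n^2=\int\frac{|1-e^{in\theta}|^2}{|1-e^{i\theta}|^2}\,\varrho(d\theta).$$

On the support of $\varrho_j$ we have $4/q_j\le|1-e^{i\theta}|\le4\pi/q_j$. So $\int|1-e^{i\theta}|^{-2}d\varrho=\infty$. Averaging over $n$ and using Fatou's lemma shows that $\mathbb ES_n^2$ is unbounded.

On the other hand, $|1-e^{iq_k\theta}|\le4\pi q_k^{-2}$ on the support of $\varrho_j$ when $j\le k$. Bounding the integrand by $q_k^2$ when $j>k$, we get

$$\mathbb ES_{q_k}^2\le(\pi^2k+2)\,q_k^{-4}.$$

Thus $S_{q_k}\to0$ almost surely, and every ball of positive radius is infinite. Also $X_{q_k}-X_0=S_{q_k}\circ T-S_{q_k}\to0$ in $L^2$, so the process is not mildly mixing. The walk is nevertheless equidistributed in the sense of Theorem 4.6.

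The next two examples show that neither the restriction on $\alpha$ nor the restriction on $G$ can be dropped. Both use the following remark. An ergodic action of a countable group on a nonatomic space brings almost every point of a set of positive measure back to that set infinitely often. To see this, split the set into infinitely many pieces of positive measure.EXAMPLE 5.2. Let $(X_n)$ be i.i.d. S$\alpha$S with $0<\alpha<1$. Then $\sigma(n)=|n|^{1/\alpha}\sigma(1)$ is unbounded, but $\sum_n\mu(|S_n|\le1)<\infty$. Almost every point of $\Omega\times[0,1]$ returns to that set only finitely often. So the skew product is not ergodic.

In contrast, let $\alpha\ge1$, and let $X_n=\int f_n\,dM$ be a nonzero ergodic stationary S$\alpha$S process with nonnegative kernels $f_n$. The processes built from null recurrent Markov chains in Example 5.3 of Samorodnitsky (2004) are of this type. Since $(\sum f_j)^\alpha\ge\sum f_j^\alpha$, we have $\sigma(n)^\alpha\ge n\sigma(1)^\alpha$. So Theorem 4.6 applies.

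EXAMPLE 5.3. Let $G=\bigoplus_{j\ge1}\mathbb Z/2\mathbb Z$. Let $G_k$ be the sum of the first $k$ summands, with $G_0$ trivial. Take independent standard normal variables $\xi_{k,a}$, for $k\ge1$ and $a\in G/G_{k-1}$. Let $G$ act by $\xi_{k,a}\circ g=\xi_{k,a+g}$. Every orbit of an index is infinite, so the action is ergodic. The formula

$$S_g=\sum_{k\ge1}4^k(\xi_{k,g}-\xi_{k,0})$$

involves only finitely many nonzero terms and defines a Gaussian cocycle. Each of the $2^{k-1}$ elements of $G_k\setminus G_{k-1}$ has $\sigma(g)\ge4^k$. Hence $\sum_g\mu(|S_g|\le1)<\infty$, and the skew product is not ergodic, although $\sigma$ is unbounded. Here every ball generates a finite subgroup.

Our last example uses Proposition 4.3 over a base that is not ergodic.

EXAMPLE 5.4. Let $\beta$ be irrational, let $(a_k)_{k\ge1}$ be square summable, and let $\gamma=(\gamma_k)$ be i.i.d. standard complex normal. Consider the random function

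$$f_\gamma(z)=\operatorname{Re}\sum_{k\ge1}a_k\gamma_ke^{2\pi ikz},\qquad z\in\mathbb R/\mathbb Z.$$

Assume that $\sum_k|a_k|^2/\sin^2(\pi k\beta)=\infty$. We claim that, for almost every $\gamma$, the cylinder map $(z,s)\mapsto(z+\beta,s+f_\gamma(z))$ is ergodic.

Take $(T\gamma)_k=e^{2\pi ik\beta}\gamma_k$ and $X_0=\operatorname{Re}\sum a_k\gamma_k$, and let $Z$ be the rotation by $\beta$. Up to a constant factor,

$$\sigma(n)^2=\sum_k|a_k|^2\,\frac{\sin^2(\pi nk\beta)}{\sin^2(\pi k\beta)}.$$

This is unbounded by Fatou's lemma, as in Example 5.1, and is $o(n^2)$ by dominated convergence. So Corollary 3.2(b) and Proposition 4.3 apply.

The measure-preserving substitution $\gamma_k\mapsto e^{2\pi ikz}\gamma_k$ conjugates the map

$$(\gamma,z,s)\mapsto(\gamma,\;z+\beta,\;s+f_\gamma(z))$$

to the skew product over $E$. The invariant functions of this map therefore do not depend on $s$. The rotation is ergodic, so they depend on $\gamma$ alone. The decomposition according to $\gamma$ is thus the ergodic decomposition, which proves the claim.

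**6. Conclusions.** For ergodic stationary Gaussian and S$\alpha$S steps with $\alpha\ge1$, the walk has only two possible behaviors. Either it is a coboundary, or its skew product is ergodic. The boundary between them depends only on whether the scale of $S_n$ is bounded. The rate of growth of that scale and the mixing properties of the steps play no part. What replaces mixing in the proof is the comparison of a union of translates with the number of well separated times.

Several questions are not settled here. For $\alpha=1$ we have proved the full dichotomy only over $\mathbb Z$. For $\alpha<1$ we do not know whether ordinary conservativity implies ergodicity of the skew product of a non-coboundary when the balls are infinite. It would also be of interest to treat general infinitely divisible steps. There the perturbation (2.2) is unavailable, and lattice-valued walks must be allowed for.
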